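\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SE}{\mathscr{E}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\SY}{\mathscr{Y}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\WY}{\widetilde{Y}}
\newcommand{\WL}{\widetilde{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

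\title{Smoothable Calabi--Yau double structures come from double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth projective variety of any dimension $n\geq 2$ with $p_g(Y)=0$. A Calabi--Yau ribbon on $Y$ is a double structure on $Y$ with conormal bundle $\omega_Y$. We prove that a polarized Calabi--Yau ribbon is smoothable if and only if its polarized support is a limit of smooth varieties which possess a smoothable Calabi--Yau double cover with canonical singularities. In particular, smoothability does not depend on the double structure, and it forces $Y$ to deform to a variety underlying a klt log Calabi--Yau pair. As an application, we determine all ribbons of dimension at least four which are limits of hyperk\"ahler manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the origin of those double structures, or ribbons, which are limits of smooth varieties. When a family of embeddings degenerates to a double cover $X\to Y$, the images can degenerate to a ribbon on $Y$. Fong~\cite{Fong} used this to smooth canonical ribbons, Gallego and Purnaprajna~\cite{GP} smoothed the $K3$ carpets on rational normal scrolls, and a general theory was developed in~\cite{Gon} and~\cite{GGP13}. For ribbons with trivial dualizing sheaf, smoothings have since been constructed for one class of supports after another: Enriques surfaces, by Gallego, Gonz\'alez and Purnaprajna~\cite{GGP08}; minimal rational surfaces~\cite{BMR}; Enriques manifolds~\cite{MR}; and Fano threefolds of Picard rank one~\cite{BM}. The resulting degenerations have been applied to syzygies~\cite{RS} and to extendability~\cite{BM,Muk}. These constructions take a smooth double cover as their input. Here we go in the opposite direction. We start from an arbitrary ribbon, of any dimension, which is a limit of Calabi--Yau manifolds, and we produce the double cover.

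\medskip

Apart from an elementary \'etale case, such a ribbon has conormal bundle $\omega_Y$ and its support $Y$ has $p_g(Y)=0$ (see Proposition~\ref{char}). We call these \emph{Calabi--Yau ribbons}. Our main result (see Theorem~\ref{main}) is that \emph{a polarized Calabi--Yau ribbon is smoothable if and only if its polarized support is a limit of smooth varieties $Y_t$ which possess a smoothable Calabi--Yau double cover with canonical singularities}. No positivity or vanishing hypothesis is made on $Y$. The criterion does not involve the double structure, so the polarized ribbons on a given polarized support are either all smoothable or all non--smoothable. In fact, a smoothing component of the Hilbert scheme which contains one of them contains all of them, and it contains double covers with canonical singularities as well.

\medskip

It is easy to extract from a smoothing a divisor $B\in|-2K_Y|$. The difficulty is that $B$ may be arbitrarily singular, even non--reduced, and that the smooth fibers need not carry an involution. The known Hodge--theoretic results on deformations of singular Calabi--Yau varieties (see for instance~\cite{NS,FL,Ten}) require mild singularities, and they do not apply here.

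\medskip

Sections~\ref{sec.char} and~\ref{sec.emb} place the ribbons on $Y$ and the double covers of $Y$ in a single Hilbert scheme. There the double covers of deformations of $Y$ are cut out by a holomorphic map $\tau$. In Section~\ref{sec.hilb} we prove that $\tau$ is open on every smoothing component, and that it attains all its values at varieties with canonical singularities (see Theorem~\ref{open}). We use Hodge theory only on the smooth fibers. From the classes in $H^{n-1,1}(Y)$ we construct tangent vectors to the Hilbert scheme which stay bounded as the fibers degenerate, and along which the logarithm of the $L^2$ norm of the holomorphic volume form has bounded derivative. This uses the $L^2$ inequality of Liu, Rao and Yang~\cite{LRY}. We then use that logarithm as a barrier in a minimization argument in the style of Ekeland~\cite{Eke}. The link between finite volume and canonical singularities is familiar from the work of Wang~\cite{Wang}.

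\medskip

In Section~\ref{sec.smooth} we deduce that a smoothable Calabi--Yau double cover, however singular, deforms \emph{as a double cover} to one with canonical singularities (see Theorem~\ref{equivariant}). We also deduce that its covering morphism deforms to embeddings whose images tend to any prescribed ribbon (see Theorem~\ref{morphism}). The main theorem follows from these two results.

\medskip

Section~\ref{sec.support} contains applications. We prove that a ribbon of dimension at least four is a limit of hyperk\"ahler manifolds only if it is one of the ribbons on Enriques manifolds studied in~\cite{MR} (see Theorem~\ref{HK}). We also bound the rationally connected supports of smoothable ribbons (see Corollary~\ref{bounded}), and we decide smoothability in a series of examples in each dimension $n\geq3$ (see Proposition~\ref{example}).

\medskip
\noindent{\bf Convention.} The ground field is $\CC$. The letter $Y$ denotes a smooth, irreducible, projective variety of dimension $n\geq 2$, and $(T,0)$ denotes a smooth pointed affine curve, which we shrink when necessary. A \emph{Calabi--Yau manifold} is any smooth, irreducible, projective variety with trivial canonical bundle. A \emph{hyperk\"ahler manifold} is a projective irreducible holomorphic symplectic manifold.

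\section{Calabi--Yau ribbons. Characterization}\label{sec.char}

In this section we introduce the ribbons and the double covers that we will compare. We also check that no other ribbons need to be considered.

\begin{definition}
Let $\SE$ be a line bundle on $Y$. A ribbon on $Y$ with conormal bundle $\SE$ is a scheme $\WY$ with $\WY_{\mathrm{red}}=Y$ whose nilradical has square zero and is isomorphic to $\SE$ as an $\SO_Y$--module. It is a Calabi--Yau ribbon if $\SE\simeq\omega_Y$ and $p_g(Y)=0$.
\end{definition}

A ribbon is locally the hypersurface $\epsilon^2=0$ in $Y\times\mathbf A^1$. Its dualizing sheaf is invertible, and restriction to $Y$ gives an exact sequence
\begin{equation}\label{dualizing}
0\longrightarrow\omega_Y\longrightarrow\omega_{\WY}\longrightarrow\omega_Y\otimes\SE^{-1}\longrightarrow 0
\end{equation}
(see~\cite[Lemmas 1.4 and 4.1]{GGP08}). Thus any ribbon with $\omega_{\WY}\simeq\SO_{\WY}$ and $h^0(\SO_{\WY})=1$ is a Calabi--Yau ribbon. By~\cite[1.4]{BE}, the Calabi--Yau ribbons on $Y$ are classified by the elements, up to scalars, of $\Ext^1(\Omega_Y,\omega_Y)=H^{n-1,1}(Y)$.

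\begin{definition}
Assume $p_g(Y)=0$ and let $b\in H^0(\omega_Y^{-2})$. The Calabi--Yau double cover $\pi\colon X_b\to Y$ is the spectrum of $\SO_Y\oplus\omega_Y$, with multiplication $\omega_Y^{2}\to\SO_Y$ given by $b$.
\end{definition}

The dualizing sheaf of $X_b$ is trivial. We allow $b=0$, and then $X_b$ is the split ribbon. The scheme $X_b$ is a variety with canonical singularities if and only if $b\neq0$ and $(Y,\frac12\operatorname{div}b)$ is klt (see~\cite[5.20]{KM}). Equivalently, $|b|^{-1}$ is locally integrable.

\begin{definition}
A scheme $X$ is a limit of varieties of a given class if it is the central fiber of a flat projective family over some $(T,0)$ whose other fibers belong to that class. If $M$ is an ample line bundle on $X$, then $(X,M)$ is smoothable if $X$ is a limit of smooth varieties in a family to which $M$ extends. If $L$ is ample on $Y$, a polarized ribbon on $(Y,L)$ is a ribbon $\WY$ on $Y$ together with a line bundle $\WL$ extending $L$.
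\end{definition}

The next proposition explains why we restrict our attention to Calabi--Yau ribbons.

\begin{proposition}\label{char}
Let $\WY$ be a ribbon on $Y$ which is a limit of Calabi--Yau manifolds $\SX_t$. Then either
\begin{enumerate}
\item $\WY$ is a Calabi--Yau ribbon; or
\item $\omega_Y\simeq\SO_Y$, and $Y$ has an \'etale double cover which is a deformation of $\SX_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $p_g(Y)=0$. The direct image of $\omega_{\SX/T}$ has rank one, and a local generator $\sigma$ restricts to a nonzero section on each fiber. So the zeros of $\sigma$ lie in $Y$. By~\eqref{dualizing}, $\sigma$ does not vanish identically on $Y$. Since its zero set has pure codimension one in $\SX$, that set is empty. Then~\eqref{dualizing} gives $\SE\simeq\omega_Y$.

Suppose $p_g(Y)>0$. By Weierstrass preparation, $Y$ is covered by finitely many analytic charts of $\SX$ of the form $\epsilon^2=t^kb(y,t)$. We take $k\geq1$ to be the same in all charts and as large as possible. On an overlap, $\epsilon'=\alpha\epsilon+\beta$, where $\alpha,\beta$ are functions of $(y,t)$ and $\alpha$ is a unit. From
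\[
t^kb'=\alpha^2t^kb+\beta^2+2\alpha\beta\epsilon
\]
we see that $t^k$ divides $\beta$, and then that $b'=\alpha^2b$ on $Y$. So the functions $b|_Y$ define a nonzero section of $\SE^{-2}$. With respect to a polarization of the family, $\omega_{\WY}$ has degree zero, so $\omega_Y$ and $\SE$ have the same degree. Since $\omega_Y$ and $\SE^{-2}$ both have sections, this degree is zero. Hence $\omega_Y$ is trivial and $b$ has no zeros on $Y$. After the base change $t=u^2$, the normalization of $\SX$ is given by $(\epsilon/u^k)^2=b$. This is a smooth family whose central fiber is an \'etale double cover of $Y$.
\end{proof}

We call an irreducible component of a Hilbert scheme a \emph{smoothing component} if its general point corresponds to a smooth subscheme. The following lemma allows us to replace a polarization by a multiple.

\begin{lemma}\label{multiple}
Let $M$ be an ample line bundle on a projective scheme $X$, and assume that $M^m$ is very ample and has no higher cohomology. Then $(X,M)$ is smoothable if and only if the Hilbert point of $X$, embedded by $|M^m|$, lies on a smoothing component.
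\end{lemma}

\begin{proof}
The sections of $M^m$ extend to any deformation of $(X,M)$, so the condition is necessary. Conversely, a curve in a smoothing component gives a smoothing $\SX\to T$ to which $M^m$ extends. Over the henselization of $T$ at $0$, restriction to $X$ is bijective on $H^1(\mu_m)$ and $H^2(\mu_m)$, by proper base change. By the Kummer sequence, the extension of $M^m$ has an $m$--th root, which can be chosen to restrict to $M$. So $M$ extends after an \'etale base change.
\end{proof}

\section{Embedded ribbons and embedded double covers}\label{sec.emb}

In this section and the next two we assume $p_g(Y)=0$ and we fix an ample line bundle $L$ on $Y$. Our purpose now is to embed all polarized Calabi--Yau ribbons on $(Y,L)$ and all the covers $X_b$ in the same projective space. In view of Lemma~\ref{multiple}, we may and do assume that $L$ is very ample, that $L\otimes\omega_Y$ is globally generated, and that neither has higher cohomology.

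Let $x$ be a basis of $H^0(L)$ and $x'$ a basis of $H^0(L\otimes\omega_Y)$. Let $\PP=\PP^N$ have coordinates $(x:x')$, and let $h$ be its hyperplane class. Then $Y$ is embedded in $\PP^+=\{x'=0\}$. The group $\CC^*$ acts on $\PP$ by
\[
\lambda\cdot(x:x')=(\lambda x:x'),
\]
and we write $\iota$ for the action of $-1$.

The open set $\{x\neq0\}$ is a vector bundle over $\PP^+$. Its restriction to $Y$ contains the total space of $\omega_Y^{-1}$ as a line subbundle, so it contains every $X_b$. On the other hand, set
\[
A=\Hom(\SN_{Y,\PP^+}^*,\omega_Y).
\]
An element $a\in A$ and the evaluation map define a surjection
\[
\SN_{Y,\PP}^*=\SN_{Y,\PP^+}^*\oplus\big(H^0(L\otimes\omega_Y)\otimes L^{-1}\big)\longrightarrow\omega_Y,
\]
and therefore a Calabi--Yau ribbon $\WY_a\subset\PP$.

To write local equations, choose coordinates $(y,u)$ on $\PP^+$ with $Y=\{u=0\}$. Choose linear fiber coordinates $(\epsilon,v)$ such that the total space of $\omega_Y^{-1}$ is $\{u=v=0\}$. Then $\lambda$ divides $\epsilon$ and $v$ by $\lambda$, and
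\begin{equation}\label{local}
X_b=\{u=v=0,\ \epsilon^2=b(y)\},\qquad \WY_a=\{u=a(y)\epsilon,\ v=0,\ \epsilon^2=0\}.
\end{equation}
These are flat families, both of which have the split ribbon $\WY_0$ at the origin, and
\begin{equation}\label{scaling}
\lambda\cdot\WY_a=\WY_{\lambda a},\qquad\lambda\cdot X_b=X_{\lambda^{-2}b}.
\end{equation}
Let $H$ be the Hilbert scheme of $\PP$ and let $o=[\WY_0]$. Every irreducible component of $H$ is closed and $\CC^*$--invariant. So a component containing some $[\WY_a]$ or some $[X_b]$ contains $o$.

\begin{lemma}\label{weights}
\begin{enumerate}
\item Every polarized Calabi--Yau ribbon on $(Y,L)$ is embedded by its complete linear series as some $\WY_a$.
\item The tangent space $V$ of $H$ at $o$ is a sum $V_1\oplus V_0\oplus V_{-1}\oplus V_{-2}$, where $\lambda$ acts on $V_k$ by $\lambda^k$. The differential of $a\mapsto[\WY_a]$ identifies $A$ with $V_1$.
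\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $0\to H^0(L\otimes\omega_Y)\to H^0(\WL)\to H^0(L)\to0$ is exact. Lifting $x$, we obtain a morphism $\WY\to\PP$ which extends the inclusion of $Y$. It pulls back $\epsilon$ to a generator of the nilradical, $v$ to zero, and $u$ to a multiple of $\epsilon$. So it is an embedding with image of the form~\eqref{local}.

(2) A first--order deformation of $\WY_0$ has local equations
\[
u=a_0+a\epsilon,\qquad v=e_0+e_1\epsilon,\qquad\epsilon^2=b+b_1\epsilon,
\]
whose coefficients are functions of $y$. Here $a$ has weight $1$, the coefficients $a_0,e_1$ have weight $0$, the coefficients $e_0,b_1$ have weight $-1$, and $b$ has weight $-2$.
\end{proof}

We now choose coordinates on $H$. The fixed point $o$ has an invariant affine neighborhood. An equivariant splitting of $\mathfrak m_o\to\mathfrak m_o/\mathfrak m_o^2$ defines an equivariant morphism $\zeta$ from this neighborhood to $V$, with $\zeta(o)=0$ and $d\zeta_o=\mathrm{id}$. By~\eqref{scaling},
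\begin{equation}\label{zeta}
\zeta([\WY_a])=a\in V_1,\qquad\zeta([X_b])\in V_{-2}.
\end{equation}
Fix a Hermitian norm on $V$ for which the $V_k$ are orthogonal. Then $\zeta$ identifies an $\iota$--invariant analytic neighborhood $H'$ of $o$ with a closed analytic subspace of a ball in $V$. We denote by
\[
\tau\colon H'\longrightarrow V^-=V_1\oplus V_{-1}
\]
the component of $\zeta$ in the $(-1)$--eigenspace of $\iota$. The zeros of $\tau$ are exactly the fixed points of $\iota$ in $H'$.

\medskip

We end the section by relating the conormal sheaf $\SN^*$ of $\WY_0$ in $\PP$ to the Hodge theory of $Y$. A superscript $+$ will denote the $\iota$--invariant part of a sheaf on $\WY_0$, regarded as an $\SO_Y$--module.

\begin{lemma}\label{conormal}
Restriction of forms to $Y$ gives an exact sequence
\[
0\longrightarrow(\SN^*)^+\longrightarrow(\Omega_\PP|_{\WY_0})^+\longrightarrow\Omega_Y\longrightarrow0.
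\]
If $\beta\in H^{n-1}(\Omega_Y)$ has nonzero image in $H^n((\SN^*)^+)$, then $\int_Yc\wedge\beta\neq0$ for some $c\in H^{n-1,1}(Y)$ with $c\cup h=0$.
\end{lemma}

\begin{proof}
A local basis of $(\SN^*)^+$ is $u,\epsilon v,\epsilon^2$, and it maps to $du,\epsilon\,dv,2\epsilon\,d\epsilon$. These forms, together with $dy$, are a basis of the middle term. This proves exactness.

If $\beta$ is orthogonal to the kernel of $h\colon H^{n-1,1}(Y)\to H^{n,2}(Y)$, then $\beta\in h\cup H^{n-2}(\SO_Y)$ by Serre duality. The class $h\in H^1(\Omega_Y)$ is the restriction of an invariant class in $H^1(\Omega_\PP)$. So $\beta$ lifts to $H^{n-1}((\Omega_\PP|_{\WY_0})^+)$, and its image in $H^n((\SN^*)^+)$ is zero.
\end{proof}

\section{The Hilbert scheme near a Calabi--Yau ribbon}\label{sec.hilb}

Let $Z$ be a smoothing component of $H$ containing $o$, with its reduced structure. Let $\SX\subset\PP\times Z$ be the universal family and let $Z^\circ\subset Z$ be the open set of smooth fibers. The aim of this section is the following theorem, in which nothing is assumed about the singularities of $Z$.

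\begin{theorem}\label{open}
There is an analytic neighborhood $Z'\subset Z\cap H'$ of $o$, over which $\omega_{\SX/Z}$ is trivial, such that for every open set $U\subset Z'$:
\begin{enumerate}
\item the set $\tau(U)$ is open in $V^-$; and
\item every point of $\tau(U)$ is the image of some $s\in U$ for which $\SX_s$ is a variety with canonical singularities.
\end{enumerate}
\end{theorem}

The proof needs some preparation. In this section we replace $Z$ by an affine neighborhood of $o$ whenever convenient. In particular, all fibers have hypersurface singularities and satisfy $h^0(\SO_{\SX_s})=1$ and $H^i(\SO_{\SX_s}(1))=0$ for $i>0$.

We give $\PP$ and its submanifolds the Fubini--Study metric, and $\|\cdot\|$ denotes the $L^2$ norm. The smooth fibers all have the same volume. Let $r$ be the nearest point retraction from a tubular neighborhood of $Y$ in $\PP$ onto $Y$. This neighborhood contains $\SX_s$ for $s$ near $o$. We will use two facts about the limit $s\to o$, $s\in Z^\circ$.

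\begin{enumerate}
\item[(a)] The cycle of $\SX_s$ tends to $2Y$. Thus $\int_{\SX_s}\xi\to2\int_Y\xi$ for every smooth $2n$--form $\xi$ defined near $Y$.
\item[(b)] The differential of $r$ at a point of $Y$ is an orthogonal projection, so it is complex linear. If $c$ is a form of type $(p,q)$ on $Y$, then the components of $r^*c$ of other types vanish at the points of $Y$. Hence their $L^2$ norms on $\SX_s$ tend to zero.
\end{enumerate}

Our first task is to show that the smooth fibers have the same invariants as the ribbon.

\begin{lemma}\label{invariants}
For $s\in Z^\circ$, the fiber $\SX_s$ is a Calabi--Yau manifold and $H$ is smooth at $s$. Moreover, the functions $h^i(\SO_{\SX_s})$ are constant on a neighborhood of $o$ in $Z$.
\end{lemma}

\begin{proof}
Restrict $\SX$ to a small disc through $o$ whose other points map to $Z^\circ$. The total space retracts onto $Y$, so its relative dualizing sheaf $\omega$ has $c_1=0$. The canonical bundles of the smooth fibers are therefore torsion~\cite{Bea}. A single power $\omega^m$ is trivial on uncountably many of them, and hence on all of them by semicontinuity. A generator of the direct image of $\omega^m$ is nonzero on each fiber, so it has no zeros. Its $m$--th roots form a covering space, which has a section over $Y$ because $\omega_{\WY_0}$ is trivial. So it has a global section and $\omega$ is trivial. Since $Z^\circ$ is connected, all smooth fibers have $c_1=0$ and $p_g=1$, so they are Calabi--Yau manifolds.

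The deformations of a pair formed by a Calabi--Yau manifold and a line bundle are unobstructed (see~\cite{Tian,IM}). Since $H^1(\SO_{\SX_s}(1))=0$, it follows that $H$ is smooth at $s$.

Let $c\neq0$ be an antiholomorphic $i$--form on $Y$. By (a), the number $\int_{\SX_s}r^*(c\wedge\bar c)\cup h^{n-i}$ has a nonzero limit. So the norm of the harmonic part of $r^*c|_{\SX_s}$ is bounded away from zero. By (b), the same holds for its component of type $(0,i)$. These estimates are uniform for $c$ in the unit sphere. Therefore, for $s\in Z^\circ$ near $o$, the maps
\[
H^{0,i}(Y)\overset{r^*}\longrightarrow H^i(\SX_s,\CC)\longrightarrow H^i(\SO_{\SX_s})
\]
are injective. They respect products, and $H^{0,n}(Y)=0$. So the images in degrees $i$ and $n-i$ are orthogonal under Serre duality, and
\[
h^i(\SO_{\SX_s})\geq h^i(\SO_Y)+h^{n-i}(\SO_Y)=h^i(\SO_{\WY_0}).
\]
We conclude by semicontinuity and the density of $Z^\circ$.
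\end{proof}

Next we normalize the holomorphic volume forms. Choose linear forms $x_0,\dots,x_n$ with no common zero on $\SX$, and compute \v Cech cohomology with the affine cover $\{x_i\neq0\}$. An $n$--cochain is just a section over $W=\{x_0\cdots x_n\neq0\}$, and it is automatically a cocycle. Pull back a partition of unity $\rho_0,\dots,\rho_n$ subordinate to the standard cover of $\PP^n$. On a smooth fiber, the \v Cech--Dolbeault isomorphism is induced by
\[
\xi\longmapsto\widehat\xi=\sum\rho_{i_0}\db\rho_{i_1}\wedge\dots\wedge\db\rho_{i_q}\otimes\xi_{i_0\dots i_q},\qquad\db\,\widehat\xi=\widehat{\delta\xi}.
\]
For an $n$--cochain $\xi$ we have $\widehat\xi=\Theta^{0,n}\otimes\xi$, where
\[
\Theta=n!\,d\rho_1\wedge\dots\wedge d\rho_n .
\]
The form $\Theta$ is closed, and it is pulled back from a form with compact support in the torus of $\PP^n$.

By Lemma~\ref{invariants} we may assume that $H^n(\SO_\SX)$ is a free $\SO(Z)$--module generated by an $n$--cochain $f$. For a regular function $g$ on $W\cap\SX_s$, define $\Res_s(g)\in\CC$ by $[g]=\Res_s(g)[f]$. If $g$ is regular on $W\cap\SX$, then $\Res_s(g)$ is a regular function of $s$. By relative duality~\cite{Kle}, this functional corresponds to a section $\varpi$ of $\omega_{\SX/Z}$. The section $\varpi$ is nonzero on $\WY_0$, so it has no zeros there, and we may assume that it has no zeros at all. With a suitable normalization of the trace, for $s\in Z^\circ$ we have
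\begin{equation}\label{res}
\Res_s(g)=\int_{\SX_s}\varpi_s\wedge g\,\Theta,\qquad\text{and in particular}\qquad\int_{\SX_s}\varpi_s\wedge f\,\Theta=1.
\end{equation}

Our barrier will be the smooth function
\[
F(s)=\log\|\varpi_s\|^2,\qquad s\in Z^\circ.
\]
By~\eqref{res} and the Cauchy--Schwarz inequality, $F$ is bounded below near $o$. The function $-F$ is a potential for the Weil--Petersson form, so it is plurisubharmonic (see~\cite{Tian}). We extend $F$ to $Z$, allowing the value $+\infty$, by taking lower limits along $Z^\circ$. The extension is lower semicontinuous.

\begin{lemma}\label{fatou}
If $s\in Z$ is near $o$ and $F(s)<\infty$, then $\SX_s$ is a variety with canonical singularities.
\end{lemma}

\begin{proof}
Over a neighborhood of $o$, the family $\SX$ is covered by finitely many charts $\epsilon^2=b(y,s)$, with $y$ in a polydisc. In such a chart $\varpi$ is a unit times $dy_1\wedge\dots\wedge dy_n/\epsilon$. After shrinking the polydiscs slightly, we get $\int|b(y,s)|^{-1}\leq Ce^{F(s)}$ for $s\in Z^\circ$. By Fatou's lemma this holds for all $s$ near $o$. Finally, a hypersurface $\epsilon^2=b(y)$ with $|b|^{-1}$ integrable is normal and has canonical singularities.
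\end{proof}

We will need to correct the forms $r^*c$ with a bound that does not depend on the fiber. The inequality in the next proof is the quasi--isometry estimate of~\cite{LRY}.

\begin{lemma}\label{kahler}
Let $\alpha=\sum_j\alpha_j$ be a closed $n$--form on a compact K\"ahler manifold of dimension $n$, with $\alpha_j$ of type $(n-j,j)$. There is a closed form $\theta=\theta^{n,0}+\theta^{n-1,1}$, depending linearly on $\alpha$ and having the same harmonic part as $\alpha_0+\alpha_1$, such that $\|\alpha-\theta\|\leq2\,\|\sum_{j\geq2}\alpha_j\|$.
\end{lemma}

\begin{proof}
Let $G$ be the Green operator of $\Delta_{\db}=\Delta_\partial$ and set $\xi=\db^*G\alpha_2$. Since $\db\alpha_1=-\partial\alpha_2$, the K\"ahler identities give $\partial\xi=\db^*G\db\alpha_1$. Hence $\db\partial\xi=\db\alpha_1$, and $\theta=\alpha_0+\alpha_1-\partial\xi$ is closed. Since $\db^*\xi=0$,
\[
\|\partial\xi\|^2\leq(\Delta_\partial\xi,\xi)=(\Delta_{\db}\xi,\xi)=\|\db\db^*G\alpha_2\|^2\leq\|\alpha_2\|^2.\qedhere
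\]
\end{proof}

The following proposition is the main step. It says that $\tau$ is a submersion on $Z^\circ$, uniformly near $o$, in directions along which $F$ varies slowly. Lengths of tangent vectors are measured in $V$.

\begin{proposition}\label{uniform}
There is a constant $C$ such that, for every $s\in Z^\circ$ near $o$ and every $e\in V^-$, there exists $\nu\in T_sZ$ with
\[
d\tau(\nu)=e,\qquad|\nu|\leq C|e|,\qquad|\partial F(\nu)|\leq C|e|.
\]
\end{proposition}

\begin{proof}
Step 1. We construct tangent vectors. The space $H^n(\Omega_\PP|_{\SX_s})$ is dual to $H^0(\ST_\PP|_{\SX_s})$. By the Euler sequence, its dimension is $(N+1)^2-1+h^1(\SO_{\SX_s})$, which is constant by Lemma~\ref{invariants}. Top cohomology commutes with base change and $Z$ is reduced. So we may assume that $H^n(\Omega_\PP|_\SX)$ is free, with a basis represented by $n$--cochains $\Psi_1,\dots,\Psi_k$. Any $n$--cochain $\Psi$ of $\Omega_\PP|_\SX$ can then be written
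\begin{equation}\label{decomp}
\Psi=\sum_j g_j\Psi_j+\delta\beta,\qquad g_j\in\SO(Z),
\end{equation}
where $\beta$ is an $(n-1)$--cochain of $\Omega_\PP|_\SX$.

Let $P$ be the space of primitive harmonic $(n-1,1)$--forms on $Y$. Given $c\in P$ and $s\in Z^\circ$ near $o$, let $\theta$ be the form obtained from $r^*c|_{\SX_s}$ by Lemma~\ref{kahler}. By (b),
\begin{equation}\label{close}
\|\theta-r^*c\|\longrightarrow0\qquad\text{as }s\to o.
\end{equation}
Since $r$ is a deformation retraction, $[r^*c]\cup h=0$. Therefore the Dolbeault class of $\theta^{n-1,1}$ is primitive.

Define a $\db$--closed $(0,1)$--form $\mu$ with values in $\ST_{\SX_s}$ by $\mu\ip\varpi_s=\theta^{n-1,1}$. By the Euler sequence, $H^1(\ST_\PP|_{\SX_s})$ injects into $H^2(\SO_{\SX_s})$. The image of $[\mu]$ there is a constant multiple of $[\mu]\ip h$. It vanishes, because
\[
([\mu]\ip h)\wedge\varpi_s=\pm\,h\cup[\theta^{n-1,1}]=0.
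\]
So $\mu=\db w$ for some smooth section $w$ of $\ST_\PP|_{\SX_s}$. For an $n$--cochain $\Psi$ set
\[
\langle w,\Psi\rangle=\int_{\SX_s}\varpi_s\wedge\Psi(w)\,\Theta.
\]
On holomorphic sections this is the Serre pairing. Hence, given $p=(p_j)\in\CC^k$, there is a unique choice of $w$ with $\langle w,\Psi_j\rangle=p_j$ for all $j$. Since $\db w$ is tangent to $\SX_s$, the normal component of $w$ is holomorphic. It is therefore an element $\nu$ of $H^0(\SN_{\SX_s,\PP})=T_sH=T_sZ$. We have defined linear maps
\[
\Lambda_s\colon\CC^k\oplus P\longrightarrow T_sZ\subset V,\qquad(p,c)\longmapsto\nu.
\]

For $\Psi$ as in~\eqref{decomp}, Stokes' theorem gives
\[
\langle w,\Psi\rangle-\sum_jg_j(s)p_j=\pm\int_{\SX_s}\varpi_s\wedge(\mu\ip\widehat\beta)=\pm\int_{\SX_s}\theta\wedge\widehat\beta.
\]
Here $\widehat\beta$ is regarded as a $(1,n-1)$--form on $\SX_s$, and the signs depend only on $n$. By lifting the components of $\beta$ to affine open sets of $\PP\times Z$, we see that $\widehat\beta$ is the restriction of a smooth form, defined near $Y$, which depends continuously on $s$. So (a) and~\eqref{close} yield
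\begin{equation}\label{limit}
\lim_{s\to o}\langle w,\Psi\rangle=\sum_jg_j(o)p_j\pm2\int_Yc\wedge\widehat{\beta(o)}.
\end{equation}

\medskip
\noindent Step 2. We show that $\Lambda_s$ has a limit. We claim that, for any regular function $z$ on $H$ near $o$, there is an $n$--cochain $\gamma$ of the conormal sheaf of $\SX$ in $\PP\times Z$ such that
\begin{equation}\label{KS}
dz(\nu)=\Res_s\big(\nu(\gamma(s))\big)\qquad\text{for all $s\in Z$ near $o$ and all $\nu\in T_sH$}.
\end{equation}
On the right, $\nu$ is regarded as a normal vector field.

Indeed, embed an affine neighborhood $S\subset H$ of $o$ in $\CC^m$, with coordinates $z_i$. Let $J\subset\SO(W\times\CC^m)$ be the ideal of the universal subscheme over $S$. For $g\in J$, the normal field $\nu$ sends $g(\cdot,s)$ to $-\sum_i(\partial g/\partial z_i)\,dz_i(\nu)$. So $\Res_s(\nu(g))$ is the value on $\nu$ of
\[
\kappa(g)=-\sum_i\Res(\partial g/\partial z_i)\,dz_i\in\Omega_S\otimes\SO_Z.
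\]
The map $\kappa$ is $\SO(\CC^m)$--linear, because $g$ vanishes on $\SX$. By Serre duality on $\WY_0$, no nonzero element of $T_oH=\Hom(\SN^*,\SO_{\WY_0})$ is annihilated by all the $\kappa(g)$. By Nakayama's lemma $\kappa$ is surjective near $o$, which proves the claim.

Let $d_\PP$ denote differentiation along $\PP$. For $\nu=\Lambda_s(p,c)$, formulas~\eqref{res} and~\eqref{KS} give
\begin{equation}\label{dz}
dz(\nu)=\langle w,d_\PP\gamma\rangle.
\end{equation}
Applying~\eqref{limit} to the components of $\zeta$, we see that $\Lambda_s$ converges to a linear map $\Lambda_o\colon\CC^k\oplus P\to V$.

\medskip
\noindent Step 3. We show that the projection of $\Lambda_o$ to $V^-$ is surjective. Otherwise there is a nonzero linear form $\ell$ on $V$, anti--invariant under $\iota$, with $\ell\circ\Lambda_o=0$. Take $\gamma$ as in~\eqref{KS} for $z=\ell\circ\zeta$, and write $\Psi=d_\PP\gamma$ in the form~\eqref{decomp}. By~\eqref{limit} and~\eqref{dz},
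\begin{equation}\label{orth}
g_j(o)=0\ \text{ for all }j,\qquad\int_Yc\wedge\widehat{\beta(o)}=0\ \text{ for all }c\in P.
\end{equation}
The class $[\gamma(o)]\in H^n(\SN^*)$ corresponds to $\ell$ under Serre duality. The involution $\iota$ acts by $-1$ both on $\ell$ and on $H^n(\SO_{\WY_0})=H^n(\omega_Y)$. Hence $[\gamma(o)]$ is a nonzero element of $H^n((\SN^*)^+)$.

By~\eqref{orth} we have $d_\PP\gamma(o)=\delta\beta(o)$. Take invariant parts in this equation, and note that $\beta(o)$ and its invariant part have the same restriction to $Y$. We find that this restriction is a cocycle of $\Omega_Y$, which the connecting map of Lemma~\ref{conormal} sends to $[\gamma(o)]\neq0$. That lemma now contradicts~\eqref{orth}.

\medskip
\noindent Step 4. We show that $\partial F\circ\Lambda_s$ is bounded. Fix $(p,c)$. The pair $\tilde\nu=(w,\nu)$ is a smooth lift of $\nu$ to a $(1,0)$--vector field along $\SX_s$, tangent to $\SX$. Let $\dot\varpi$ be the Lie derivative along $\tilde\nu$ of the family of forms $\varpi$. It is a closed form which represents the Gauss--Manin derivative of $[\varpi]$. Its components have types $(n,0)$ and $(n-1,1)$, and the second one is $\db w\ip\varpi_s=\theta^{n-1,1}$. Thus $\dot\varpi-\theta$ is a closed $(n,0)$--form, that is,
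\[
\dot\varpi=\theta+\lambda\varpi_s\qquad\text{for some }\lambda\in\CC.
\]
Differentiating the second identity of~\eqref{res}, we obtain
\[
0=\int_{\SX_s}\dot\varpi\wedge f\Theta+\int_{\SX_s}\varpi_s\wedge(\tilde\nu f)\Theta+\int_{\SX_s}f\varpi_s\wedge d(\tilde\nu\ip\Theta).
\]
The last integral vanishes, since $f\varpi_s$ is closed on $W\cap\SX_s$ and $\tilde\nu\ip\Theta$ has compact support there. Extending $f$ to $W\times\CC^m$, we get
\[
-\lambda=\int_{\SX_s}\theta\wedge f\Theta+\langle w,d_\PP f\rangle+\sum_i\Res_s(\partial f/\partial z_i)\,dz_i(\nu).
\]
The three terms are bounded as $s\to o$, by~\eqref{close}, by~\eqref{limit} and by Step 2 respectively. Since $\|\varpi_s\|$ is bounded below,
\[
|\partial F(\nu)|=\frac{|(\dot\varpi,\varpi_s)|}{\|\varpi_s\|^2}\leq|\lambda|+\frac{\|\theta\|}{\|\varpi_s\|}
\]
is bounded too.

By Steps 2 and 3, the maps $d\tau\circ\Lambda_s$ have uniformly bounded right inverses for $s$ near $o$. Steps 2 and 4 then give the two inequalities of the statement.
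\end{proof}

Proposition~\ref{uniform} concerns only $Z^\circ$, whereas the minimum that we are going to consider may be attained outside $Z^\circ$. The next lemma uses the plurisubharmonicity of $-F$ to bridge this gap.

\begin{lemma}\label{minimum}
Let $Z$ be an analytic set of pure dimension $d$ in an open subset of $\CC^m$. Let $Z^\circ\subset Z_{\mathrm{reg}}$ be the complement of a nowhere dense analytic subset of $Z$. Let $F$ be a smooth function on $Z^\circ$, bounded below, with $-F$ plurisubharmonic, and extend it to $Z$ by lower limits. Let $\psi$ be a smooth real function on a neighborhood in $\CC^m$ of a point $z_*\in Z$. If $F+\psi$ has a finite local minimum on $Z$ at $z_*$, then there are points $z_j\in Z^\circ$ tending to $z_*$ at which the norm of $d(F+\psi)|_{T_{z_j}Z}$ tends to zero.
\end{lemma}

\begin{proof}
We may assume $z_*=0$. Set $u(z)=F(z)-F(0)+d\psi_0(z)$. Then $-u$ is plurisubharmonic on $Z^\circ$, and $u(z)\geq-C|z|^2$ near $0$.

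Choose a linear map $p\colon\CC^m\to\CC^d$ whose kernel meets the tangent cone of $Z$ only at $0$. Then $p$ makes a neighborhood of $0$ in $Z$ a finite branched cover of a ball, and $|z|\leq C|p(z)|$ on this neighborhood. Outside a nowhere dense analytic subset $\Sigma$ of the ball, the cover is unramified and is contained in $Z^\circ$. Let $B_\delta\subset\CC^d$ be the ball of small radius $\delta$, and define
\[
v(y)=\max_{p(z)=y}\exp\big(-u(z)/\delta^2\big),\qquad y\in B_\delta\smallsetminus\Sigma.
\]
This function is subharmonic and locally Lipschitz, and $0<v\leq C$. Here and below the constants do not depend on $\delta$. So $v$ extends, by upper limits, to a subharmonic function on $B_\delta$. By the definition of $F(0)$ we have $v(0)=1$.

By the mean value inequality and the bound $v\leq C$, the set $\{v\geq\frac12\}\cap B_{\delta/2}$ has measure at least $\delta^{2d}/C$. By Caccioppoli's inequality for nonnegative subharmonic functions,
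\[
\int_{B_{\delta/2}}|\nabla v|^2\leq\frac C{\delta^2}\int_{B_\delta}v^2\leq C'\delta^{2d-2}.
\]
Hence there is a point $y\in B_{\delta/2}\smallsetminus\Sigma$ where $v$ is differentiable, $v\geq\frac12$ and $|\nabla v|=O(1/\delta)$. Let $z$ be a point over $y$ at which the maximum is attained. The branch through $z$ touches $v$ from below at $y$, so it has the same gradient there. On this branch,
\[
|\nabla(u\circ p^{-1})|(y)=\delta^2\,|\nabla v(y)|/v(y)=O(\delta).
\]
Thus $du|_{T_zZ}=O(\delta)$. Also $|z|=O(\delta)$, so $d\psi_z-d\psi_0=O(\delta)$. The lemma follows by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
Choose $Z'$ so that Lemma~\ref{fatou} and Proposition~\ref{uniform} hold on it and $F$ is bounded below. Adding a constant to $F$, we may assume $F\geq0$. We regard $Z'$ as a subset of $V$.

Let $s\in U$. Choose $R>0$ such that $8RC\leq1$ and such that $K=\{z\in Z':|z-s|\leq R\}$ is a compact subset of $U$. Let $e\in V^-$ satisfy $|e-\tau(s)|<R^2/2$. By Lemma~\ref{fatou}, it is enough to find $z_*\in K$ with $\tau(z_*)=e$ and $F(z_*)<\infty$. Set
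\[
\psi(z)=|\tau(z)-e|+|z-s|^2.
\]
There is $z_0\in K\cap Z^\circ$ with $\psi(z_0)<R^2/2$. Choose $\eta>0$ with $\eta F(z_0)<R^2/2$ and $8\eta C\leq1$. The lower semicontinuous function $\eta F+\psi$ attains its minimum on $K$ at some point $z_*$, and this minimum is less than $R^2$. So $F(z_*)<\infty$ and $|z_*-s|<R$.

Suppose $\tau(z_*)\neq e$. Then $\psi$ is smooth near $z_*$. Lemma~\ref{minimum} gives points $z_j\in Z^\circ$, tending to $z_*$, at which the differential of $\eta F+\psi$ tends to zero. Apply Proposition~\ref{uniform} at $z_j$ to the unit vector in the direction of $\tau(z_j)-e$. We obtain a tangent vector of length at most $C$, along which the real derivative of $\eta F+\psi$ is at least
\[
1-2RC-2\eta C\geq\tfrac12.
\]
This is a contradiction, so $\tau(z_*)=e$.
\end{proof}

\section{Deformation of morphisms and smoothing of Calabi--Yau ribbons}\label{sec.smooth}

We now apply Theorem~\ref{open} twice. The value $\tau=0$ produces double covers, and the values of $\tau$ in $V_1$ produce ribbons. In both of the following theorems $b$ is arbitrary, and $b=0$ is allowed.

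\begin{theorem}\label{equivariant}
Let $b\in H^0(\omega_Y^{-2})$ and let $Z$ be a smoothing component containing $[X_b]$. Then there are a smooth polarized family $(\SY,\SL)$ over a curve $(T,0)$, with central fiber $(Y,L)$, and a section of $\omega_{\SY/T}^{-2}$ extending $b$, such that the associated double covers $\pi_t\colon X_t\to Y_t$ satisfy:
\begin{enumerate}
\item $X_t$ has canonical singularities for $t\neq0$; and
\item the Hilbert point of $X_t$, embedded by $|\pi_t^*L_t|$, lies on $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{scaling} we have $o\in Z$, and after multiplying $b$ by a constant we may assume $[X_b]\in Z'$. Since $\tau([X_b])=0$, Theorem~\ref{open} shows that every neighborhood of $[X_b]$ in $Z$ contains a fixed point of $\iota$ whose fiber has canonical singularities. For Gorenstein varieties, canonical singularities are the same as rational singularities, and this is a Zariski open condition~\cite{Elk}. So there is a morphism from a curve $(T,0)$ to the fixed locus of $\iota$ in $Z$, sending $0$ to $[X_b]$, such that the other fibers of the induced family $\SX_T$ have canonical singularities.

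Let $\SY=\SX_T/\iota$, and write the direct image of $\SO_{\SX_T}$ as a sum $\SO_\SY\oplus\SE$ of eigensheaves. Both summands are flat over $T$ and their formation commutes with base change. At $t=0$ they are $\SO_Y$ and $\omega_Y$. So, after shrinking $T$, the family $\SY$ is smooth and $\SE$ is invertible. The sheaf $\SO_{\SX_T}(1)$ is pulled back from $\PP^+$ by the $\iota$--invariant projection, so it descends to a polarization $\SL$ extending $L$.

The direct image of $\omega_{\SX_T/T}$ on $\SY$ is $\omega_{\SY/T}\oplus(\omega_{\SY/T}\otimes\SE^{-1})$. Since $p_g(Y_t)=0$, the generator $\varpi$ lies in the second summand, and it trivializes that summand. Hence $\SE\simeq\omega_{\SY/T}$, and the multiplication $\SE^2\to\SO_\SY$ is the required section.
\end{proof}

The next theorem is the analogue, for any support and any branch divisor, of~\cite[Theorems 3.2 and 3.5]{GGP08}.

\begin{theorem}\label{morphism}
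Let $b\in H^0(\omega_Y^{-2})$ and let $Z$ be a smoothing component containing $[X_b]$. Let $\varphi\colon X_b\to\PP$ be the composition of $\pi$ with the inclusion of $Y$. Then for every $a\in A$ there are a flat projective family $\SX_T$ over a curve $(T,0)$ and a $T$--morphism $\Phi\colon\SX_T\to\PP_T$ such that:
\begin{enumerate}
\item the central fiber of $\Phi$ is $\varphi$;
\item for $t\neq0$, $\Phi_t$ is an embedding of a Calabi--Yau manifold, whose image has Hilbert point in $Z$; and
\item the flat limit of these images is $\WY_a$.
\end{enumerate}
In particular, $Z$ contains all the ribbons $\WY_a$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the closure in $Z\times\CC\times Z$ of
\[
\Gamma^\circ=\{(z,\eta,\eta^{-1}\cdot z):z\in Z^\circ,\ \eta\neq0\}.
\]
It contains the triples of the same form with $z\in Z$. We claim that it contains $([X_b],0,[\WY_a])$. The variety $\Gamma$ is preserved by the maps $(z,\eta,z')\mapsto(\lambda\cdot z,\lambda\eta/\lambda',\lambda'\cdot z')$. So, by~\eqref{scaling}, we may assume that $a$ and $b$ are small.

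By Theorem~\ref{open} there are points $z_j\in Z'$ tending to $[X_b]$ and positive numbers $\eta_j\to0$ with $\tau(z_j)=\eta_ja$. By~\eqref{zeta},
\[
\zeta(z_j)=\eta_ja+e_j+f_j,\qquad e_j\in V_0,\quad f_j\in V_{-2},
\]
where $e_j\to0$ and $f_j$ is small. For $1\leq\lambda\leq\eta_j^{-1}$, the point
\[
\zeta(\lambda\cdot z_j)=\lambda\eta_ja+e_j+\lambda^{-2}f_j
\]
stays in a fixed compact subset of the ball in which $H'$ is embedded. Since this embedding is closed, the path $\lambda\cdot z_j$ cannot leave $H'$. Now $\zeta(\eta_j^{-1}\cdot z_j)\to a$, so $\eta_j^{-1}\cdot z_j\to[\WY_a]$. This proves the claim.

Choose a curve $t\mapsto(z(t),\eta(t),z'(t))$ in $\Gamma$ which passes through $([X_b],0,[\WY_a])$ at $t=0$ and lies in $\Gamma^\circ$ for $t\neq0$. Let $\SX_T$ be the family induced by $z(t)$, and define
\[
\Phi_t(x:x')=(x:\eta(t)x').
\]
This is a morphism near $t=0$, because the coordinates $x$ have no common zero on $X_b$. We have $\Phi_0=\varphi$. For $t\neq0$, the map $\Phi_t$ is the restriction of the automorphism $\eta(t)^{-1}$, so its image has Hilbert point $z'(t)$. This image is a Calabi--Yau manifold by Lemma~\ref{invariants}.
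\end{proof}

We can now prove our main result. In it, $L$ is any ample line bundle.

\begin{theorem}\label{main}
Let $Y$ be a smooth projective variety of dimension $n\geq2$ with $p_g(Y)=0$, and let $L$ be an ample line bundle on $Y$. The following conditions are equivalent:
\begin{enumerate}
\item some polarized Calabi--Yau ribbon on $(Y,L)$ is smoothable;
\item every polarized Calabi--Yau ribbon on $(Y,L)$ is smoothable;
\item $(Y,L)$ is the central fiber of a smooth polarized family $(Y_t,L_t)$ over a curve such that, for $t\neq0$, there is a Calabi--Yau double cover $\pi_t\colon X_t\to Y_t$ for which $X_t$ has canonical singularities and $(X_t,\pi_t^*L_t)$ is smoothable.
\end{enumerate}
When they hold, the smooth fibers of all these smoothings of ribbons are Calabi--Yau manifolds $X$ with $h^i(\SO_X)=h^i(\SO_Y)+h^{n-i}(\SO_Y)$.
\end{theorem}

\begin{proof}
We pass to a large multiple of $L$ and use Lemma~\ref{multiple}. Assume (1). By Lemma~\ref{weights} and~\eqref{scaling}, some smoothing component contains $o$. Then Theorem~\ref{morphism} with $b=0$ gives (2), and Theorem~\ref{equivariant} with $b=0$ gives (3). The split ribbon carries an extension of $L$, so (2) implies (1).

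Assume (3). The construction of Section~\ref{sec.emb} can be carried out over a neighborhood of $0\in T$, and it embeds the split ribbons on the $Y_t$ as a flat family in $\PP$. For $t\neq0$, a smoothing component containing $X_t$ also contains the split ribbon on $Y_t$, by~\eqref{scaling}. The union of the smoothing components is closed, so it contains $o$. This gives (1). The last assertion is Lemma~\ref{invariants}.
\end{proof}

We single out a necessary condition and a sufficient condition which involve only the bi--anticanonical system.

\begin{corollary}\label{criteria}
Let $(Y,L)$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If some polarized Calabi--Yau ribbon on $(Y,L)$ is smoothable, then $(Y,L)$ is a limit of smooth polarized varieties $Y_t$ having a divisor $B_t\in|-2K_{Y_t}|$ with $(Y_t,\frac12B_t)$ klt.
\item If $(Y,L)$ is a limit of smooth polarized varieties $Y_t$ having a smooth, possibly empty, divisor in $|-2K_{Y_t}|$, then all polarized Calabi--Yau ribbons on $(Y,L)$ are smoothable.\qed
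\end{enumerate}
\end{corollary}

\begin{remark}
The obstruction to extending $L$ to a Calabi--Yau ribbon lies in $H^2(\omega_Y)$. Suppose that this group vanishes. By Theorem~\ref{main}, this is so whenever some Calabi--Yau ribbon on $Y$ is a limit of manifolds with $h^2(\SO)=0$. Then every Calabi--Yau ribbon on $Y$ is projective, and if one of them is a limit of smooth varieties, so are all the others.
\end{remark}

\begin{remark}
Theorem~\ref{main} reduces the smoothing of ribbons to the smoothing of varieties with canonical hypersurface singularities. In dimension at least three such varieties need not be smoothable; criteria for isolated singularities are given in~\cite{NS,FL,Ten}. We do not prove that the covers $X_t$ in (3) can always be chosen smooth, that is, that the converse of Corollary~\ref{criteria}, (2) holds in every dimension.
\end{remark}

\section{The support of a smoothable ribbon}\label{sec.support}

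In this last section we use the double covers of Theorem~\ref{equivariant} to obtain information about $Y$. We begin with the hyperk\"ahler case, where the answer is completely explicit. The smoothing of ribbons on Enriques manifolds is due to Mukherjee and Raychaudhury~\cite{MR}. What is new is that there are no other examples.

\begin{theorem}\label{HK}
Let $\WY$ be a projective ribbon on $Y$, of dimension $n=2m\geq4$, with arbitrary conormal bundle $\SE$. Then $\WY$ is a limit of hyperk\"ahler manifolds if and only if $Y$ is the quotient of a hyperk\"ahler manifold by a free involution and $\SE\simeq\omega_Y$.
\end{theorem}

\begin{proof}
By the holomorphic Lefschetz formula, a free involution of a hyperk\"ahler manifold is anti--symplectic and $m$ is odd. So the quotient has $p_g=0$, and the quotient map is a Calabi--Yau double cover. The ``if'' part then follows from Theorem~\ref{morphism}.

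Conversely, let $\WY$ be a limit of hyperk\"ahler manifolds. Smooth projective deformations of hyperk\"ahler manifolds are hyperk\"ahler~\cite{Bea}. So the previous paragraph excludes case (2) of Proposition~\ref{char}, and $\WY$ is a Calabi--Yau ribbon. Let $Z$ be a smoothing component containing the given family, and apply Theorem~\ref{equivariant} with $b=0$. For $t\neq0$ near $0$ we obtain a double cover $X=X_t\to Y_t$ with canonical singularities, which is a limit of hyperk\"ahler manifolds. By Lemma~\ref{invariants}, $h^2(\SO_X)=1$.

Let $X'\to X$ be a resolution. Since $X$ has rational singularities, $H^{2,0}(X')$ is spanned by a single form $\sigma$. Rational singularities are Du Bois~\cite{Kov}, so $H^2(X,\CC)$ maps onto $H^2(\SO_X)=H^{0,2}(X')$. The image of $H^2(X,\CC)$ in $H^2(X',\CC)$ is a Hodge substructure. Hence $\sigma+\bar\sigma$ is the pullback of a class $\xi$ on $X$. Computing on $X'$, we find
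\[
\xi\cdot h^{n-1}=0,\qquad\xi^2\cdot h^{n-2}>0.
\]
The class $\xi$ extends to a nearby hyperk\"ahler fiber, with the same intersection numbers. There Fujiki's relation~\cite{Fuj} says that $\alpha^n=c\,q(\alpha)^m$ for all $\alpha\in H^2$, where $q$ is a quadratic form and $c>0$. Expanding it on the span of $h$ and $\xi$ gives $q(\xi,h)=0$ and $q(\xi)\neq0$. Therefore $\xi^n\neq0$, and so $\sigma^m\neq0$. Since $\omega_X$ is trivial, $\sigma^m$ has no zeros on the smooth locus of $X$. Thus $\sigma$ is symplectic there.

The covering involution sends $\sigma$ to $\pm\sigma$. If the cover were ramified, the involution would act as a reflection on the tangent space at a general ramification point. But a symplectic linear map has determinant $1$, and an anti--symplectic involution has eigenspaces of dimension $m\neq n-1$. So $X\to Y_t$ is \'etale, and $X$ is a hyperk\"ahler manifold. The universal cover of $Y$ is then a double cover which is a smooth projective deformation of $X$, so it is hyperk\"ahler.
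\end{proof}

Rationally connected supports are also severely restricted. Han and Jiang~\cite{HJ} proved the following. For fixed $n$ and $l$, consider the rationally connected projective varieties $Y'$ of dimension $n$ admitting a klt pair $(Y',\Delta)$ with $-l(K_{Y'}+\Delta)$ Cartier and nef. They are bounded modulo flops; in particular, each is isomorphic in codimension one to a member of a fixed bounded family. Rational connectedness is preserved by smooth deformation, so Corollary~\ref{criteria}, (1) lets us apply their theorem with $l=2$.

\begin{corollary}\label{bounded}
For each $n$ there is a bounded family of projective varieties with the following property. If $Y$ is rationally connected of dimension $n$ and supports a Calabi--Yau ribbon which is a limit of smooth varieties, then $Y$ deforms to a variety isomorphic in codimension one to a member of this family.\qed
\end{corollary}

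We close with examples in every dimension $n\geq3$. In all of them $-K_Y$ is big and effective, and $Y$ carries non--split projective Calabi--Yau ribbons.

\begin{proposition}\label{example}
Let $n\geq3$. Let $Y$ be the blow--up of $\PP^n$ along the transverse intersection $S$ of two smooth hypersurfaces of degrees $n$ and $k$. If $k\leq n+2$, then every Calabi--Yau ribbon on $Y$ is a limit of Calabi--Yau manifolds. If $k\geq n+3$, then none of them is a limit of smooth varieties.
\end{proposition}

\begin{proof}
The ribbons are classified by $H^{n-1,1}(Y)\simeq H^0(\SO_S(k-1))$. Since $H^2(\omega_Y)=0$, every polarization of $Y$ extends to all of them. Let $f,g$ be equations of the two hypersurfaces and let $D,D'$ be their strict transforms. Let $M$ be the pullback of a hyperplane and $E$ the exceptional divisor. Then
\[
-K_Y\sim(n+1)M-E\sim D+M.
\]
If $k\leq n+1$, then $-K_Y$ is globally generated. If $k=n+2$, then the disjoint union $D+D'$ belongs to $|-2K_Y|$. In both cases Corollary~\ref{criteria}, (2) applies.

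Let $k\geq n+3$. The sections of $-2K_Y$ are the forms of degree $2n+2$ in $(f,g)^2$, that is, the products of $f^2$ with quadrics. We have $H^1(\SO_Y)=H^2(\SO_Y)=0$, so line bundles extend uniquely to any small deformation $Y_t$ of $Y$. Moreover,
\[
H^1(\SO_Y(D))=H^1(\SI_S(n))=0,\qquad H^1(\SO_Y(2M))=0,
\]
so $D$ and the sections of $2M$ extend as well. By semicontinuity, $|-2K_{Y_t}|=2D_t+|2M_t|$. No member $B_t$ of this system is reduced, so $(Y_t,\frac12B_t)$ is never klt. We conclude by Corollary~\ref{criteria}, (1).
\end{proof}

\end{document}
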